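# Beth companions beyond reduced rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carai, Kurtzhals and Moraschini proved that reduced commutative rings, the subrings of products of fields, have a Beth companion. We extend their theorem to subrings of products of Artinian chain rings of length at most three, in all characteristics. The companion is an explicit arithmetical variety with the amalgamation property. The bound three is optimal: any quasivariety of commutative rings that contains $\mathbb C$ and has a Beth companion lies in our class, away from finitely many primes.

## 1. Introduction

Rings are commutative with 1. We write $\mathbb{ISP}(\mathcal A)$ for the class of algebras embeddable in a product of members of $\mathcal A$. It is a quasivariety if $\mathcal A$ is closed under ultraproducts.

### Definitions

We follow [1, 2]. Let $\mathsf K$ be a quasivariety of rings. A *pp formula* $\varphi(\vec x,y)$ is an existentially quantified finite system of polynomial equations over $\mathbb Z$. It is *functional* on $\mathsf K$ if each tuple $\vec x$ in each ring of $\mathsf K$ admits at most one $y$. It is *extendable* if, moreover, such a $y$ always exists in some extension belonging to $\mathsf K$.

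For a set $\Phi$ of extendable formulas, let $\mathsf K[\Phi]$ consist of the rings in $\mathsf K$ on which these formulas define total functions, expanded by those functions. The class $\mathsf M$ of subalgebras of members of $\mathsf K[\Phi]$ is a *pp expansion* of $\mathsf K$. It is a quasivariety, and every ring in $\mathsf K$ embeds in a member of $\mathsf K[\Phi]$ [2, §§8, 10].

The class $\mathsf M$ is a *Beth companion* of $\mathsf K$ if its monomorphisms are regular. Equivalently:

> **(SES)** If $S\le B\in\mathsf M$ and $b\in B\setminus S$, then two homomorphisms from $B$ to some member of $\mathsf M$ agree on $S$ and differ at $b$.

A Beth companion is unique up to term equivalence [2, Thm. 11.7]. It is *simple* if $\Phi$ can be chosen with $\mathsf M=\mathsf K[\Phi]$.

### Previous results

The main theorem of Carai, Kurtzhals and Moraschini [1, Thm. 6.1] says that reduced rings have a simple Beth companion. It is the variety of *perfect meadows*, obtained by adding weak inverses and weak prime roots, and it has the amalgamation property.

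Di Liberti and Reggio [3] introduced a categorical notion of companion. They computed it for reduced rings and for von Neumann regular rings, and proved that the category of all commutative rings has none in their sense. They note that, without amalgamation, the relation between the two notions is unclear.

The positive results for rings just cited all exclude nilpotents.

### New results

A *chain ring of length* $\ell\ge1$ is a local ring whose maximal ideal $\mathfrak m$ is generated by an element $t$, a *uniformizer*, with $t^\ell=0\ne t^{\ell-1}$. Its ideals are the powers of $\mathfrak m$. Fields are the case $\ell=1$, with $t=0$ and $t^0=1$. Put
$$\mathsf R_n=\mathbb{ISP}(\text{chain rings of length}\le n).$$
Thus $\mathsf R_1$ is the class of reduced rings. The quasivariety $\mathsf R_3$ also contains $\mathbb Z/a$ for cube-free $a$. For a field $k$, it contains $k[x_1,\dots,x_r]/(f)$ for cube-free $f$, and $k[x_1,\dots,x_r]/(x_1,\dots,x_r)^3$.

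Call a chain ring $A$ *geometric* if its residue field $k$ is algebraically closed. Write $\bar x$ for the residue of $x$ and, if $\operatorname{char}k>0$, write $\tau:k\to A$ for the Teichmüller section. Let $A^+$ be the expansion of $A$ by the following operations, with $p$ ranging over the primes:
$$q(x,y,z)=\begin{cases}\lambda\mu x&\text{if }y=\lambda x,\ z=\mu x,\\0&\text{if }x\nmid y\text{ or }x\nmid z,\end{cases}$$
$$r_p(x,y)=\begin{cases}\tau(\bar\lambda^{1/p})\,x&\text{if }\operatorname{char}k=p,\ y=\lambda x,\\0&\text{if }\operatorname{char}k\neq p\text{ or }x\nmid y.\end{cases}$$
The values do not depend on the choice of $\lambda$ and $\mu$.

A nonempty class $\mathcal A$ of geometric chain rings is *admissible* if

- it is closed under ultraproducts and nonzero homomorphic images, and
- each member has length at most 3 or has its maximal ideal generated by an integer.

For $n\le3$, the class $\mathcal A_n$ of geometric chain rings of length at most $n$ is admissible, and $\mathsf R_n=\mathbb{ISP}(\mathcal A_n)$ by (F1) below.

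**Theorem A.** *If $\mathcal A$ is admissible, then $\mathbb{ISP}(\mathcal A^+)$ is the Beth companion of $\mathbb{ISP}(\mathcal A)$. It is an arithmetical variety with the amalgamation property. In particular, $\mathsf R_1$, $\mathsf R_2$ and $\mathsf R_3$ have Beth companions.*

On fields, $q(x,1,1)$ is the weak inverse $x^*$ and $r_p(1,x)$ is the weak $p$-th root. Conversely, $q(x,y,z)=x^*yz$ and $r_p(x,y)=x\,r_p(1,x^*y)$. So the case $\mathcal A_1$ recovers the companion of [1], by an independent proof.

**Theorem B.** *Let $\mathsf K$ be any quasivariety of rings that contains $\mathbb C$ and has a Beth companion. There is an integer $d\ge1$ such that:*

1. *every ring in $\mathsf K$ without $d$-torsion belongs to $\mathsf R_3$;*
2. *if the companion is simple, every such ring is reduced.*

Let $\mathsf J_n$ be the quasivariety generated by the ring $\mathbb C[t]/(t^n)$.

**Corollary C.**

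1. *$\mathsf R_n$ has a Beth companion if and only if $n\le3$, and a simple one if and only if $n=1$.*
2. *Among quasivarieties of torsion-free rings containing $\mathbb C$, the largest with a Beth companion is $\mathsf J_3$. Among those also closed under $R\mapsto R\otimes_{\mathbb Z}\mathbb C$, exactly three have one: $\mathsf J_1,\mathsf J_2,\mathsf J_3$.*
3. *Neither $\mathsf R_2$ nor $\mathsf R_3$ has a full replete mono-reflective subcategory whose monomorphisms are all regular. So they have Beth companions in the sense of [2], but no strong Beth companion in the sense of [3].*

The operation $q$ is a homogeneous form of the restricted division of Denef and van den Dries [4]. The patching in §4 follows Baker and Pixley [5], Vaggione [6] and Campercholi [7]. The local rings used in §5 are Pierce stalks [8].

### Standard facts

**(F1)** Every local ring $(A,\mathfrak m)$ has a faithfully flat local extension $A'$ with maximal ideal $\mathfrak mA'$ and algebraically closed residue field [9, $0_{\rm III}$, 10.3.1].

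**(F2)** Let $E\subseteq E'$ be fields of characteristic 0 and $I$ a nilpotent ideal of a ring $R$. Given compatible homomorphisms $E\to R$ and $E'\to R/I$, some homomorphism $E'\to R$ extends the first and lifts the second [10, Thm. 26.9].

**(F3)** Let $C$ be local with $\mathfrak m^N=0$ and perfect residue field $L$ of characteristic $p$. Its multiplicative Teichmüller section satisfies $\tau_C(\bar u^{p^N})=u^{p^N}$. An embedding $\sigma:k\to L$ of a perfect field lifts to a homomorphism from the Witt ring $W(k)$ to $C$, with $[a]\mapsto\tau_C(\sigma a)$ [11, II, §§4–6].

**(F4)** If $F$ is a perfect subfield of an algebraically closed field $k$, then the fixed field of $\operatorname{Aut}(k/F)$ is $F$.

**(F5)** (Jónsson [12]) Suppose $S\le\prod_{i\in I}A_i$ is congruence distributive and $S/\theta$ is subdirectly irreducible. Then $\theta$ contains the kernel of $S\to\prod A_i/U$ for some ultrafilter $U$ on $I$.

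## 2. The operations

**Lemma 1.** *For each $N$, there are pp formulas defining $q$ and each $r_p$ in all geometric chain rings of length at most $N$. Hence every ring homomorphism between geometric chain rings preserves these operations.*

*Proof.* In a local ring, one of $e$ and $1-e$ is a unit. So the disjunction of two systems $(P_i=0)_i$ and $(Q_j=0)_j$ is equivalent to
$$\exists e\ \Big(\bigwedge_i eP_i=0\ \wedge\ \bigwedge_j(1-e)Q_j=0\Big).$$
It therefore suffices to find finite disjunctions of pp formulas.

Write $x\prec y$ for $\exists\nu\,(\nu^N=0\wedge x=\nu y)$. If $x\nmid y$, then $x\prec y$. If $x\mid y$ and $x\prec y$, then $x=y=0$. It follows that $w=q(x,y,z)$ is equivalent to
$$\exists\lambda,\mu\,(y=\lambda x\wedge z=\mu x\wedge w=\lambda\mu x)\ \vee\ (w=0\wedge x\prec y)\ \vee\ (w=0\wedge x\prec z).$$
By (F3), $w=r_p(x,y)$ is equivalent to the disjunction of
$$p^N=0\wedge\exists\lambda,u\,\big(y=\lambda x\wedge(u^{p^{N+1}}-\lambda)^N=0\wedge w=u^{p^N}x\big)$$
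with $w=0\wedge\exists u\,(pu=1)$ and $w=0\wedge x\prec y$. ∎

We have $q(x,x,y)=y$ if $x\mid y$, and $q(x,x,y)=0$ otherwise. Hence
$$\operatorname{maj}(x,y,z)=x+q(y-x,\,y-x,\,z-x)$$
is a *majority term*: whenever two arguments agree, it returns their common value.

A *kernel* of an expanded ring is the class of 0 under a congruence. Kernels are ideals, they determine their congruences, and the sum of two kernels is a kernel.

**Lemma 2.** *If $S\le A^+$ and $J$ is a kernel of $S$, then $J=S\cap JA$. In particular, if $J\ne S$, then $S/J$ embeds in $(A/JA)^+$. Also, $S$ is subdirectly irreducible.*

*Proof.* Choose $x\in J$ with $JA=xA$. For $y\in S\cap xA$ we have $y=q(x,x,y)\equiv q(0,0,y)=0$ modulo $J$. So $J=S\cap JA$, and the kernels of $S$ form a finite chain. The map $A\to A/JA$ preserves the operations by Lemma 1. ∎

## 3. Subalgebras of one chain ring

In Lemmas 3–5, $A$ is a geometric chain ring of length $\ell$ with residue field $k$, and $S\le A^+$.

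Suppose first that $S$ contains a uniformizer $t$. For $0\le i<\ell$ put
$$S_i=\{\lambda\in A:\lambda t^i\in S\},\qquad F_i=\{\bar\lambda:\lambda\in S_i\}.$$

**Lemma 3.** *The $S_i$ form an increasing chain of subrings, and the $F_i$ are perfect fields. There is a section $\tau:k\to A$ of the residue map with $\tau(F_i)\subseteq S_i$ for all $i$. It is a ring homomorphism if $\operatorname{char}k=0$, and the Teichmüller section otherwise. Moreover,*
$$S=\Big\{\sum_{i<\ell}\tau(a_i)t^i: a_i\in F_i\Big\}.\tag{1}$$

*Proof.* The $S_i$ are additive groups containing 1, and they increase because $t\in S$. They are subrings because $q(t^i,\lambda t^i,\mu t^i)=\lambda\mu t^i$. If $\lambda\in S_i$ is a unit of $A$, then $q(\lambda t^i,t^i,t^i)=\lambda^{-1}t^i$, so $\lambda^{-1}\in S_i$. Hence $F_i$ is a field.

If $\operatorname{char}k=0$, then $\mathbb Q\subseteq S_0$. Construct $\tau$ by applying (F2) along $\mathbb Q\subseteq F_0\subseteq\dots\subseteq F_{\ell-1}\subseteq k$, with successive targets $S_0,\dots,S_{\ell-1},A$.

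If $\operatorname{char}k=p$ and $\lambda\in S_i$, then $r_p(t^i,\lambda t^i)\in S$ gives $\tau(\bar\lambda^{1/p})\in S_i$. So $F_i$ is perfect, and taking $p$-th powers gives $\tau(\bar\lambda)\in S_i$.

The inclusion $\supseteq$ in (1) follows. Conversely, every element of $A$ has a unique expansion $\sum\tau(a_i)t^i$. Suppose it lies in $S$ and $a_j\in F_j$ for $j<i$. Then the tail starting at $i$ lies in $S$, so $a_i\in F_i$. ∎

**Lemma 4.** *Suppose $S$ contains a uniformizer $t$. Let $j:S\to C^+$ be an embedding, where $C$ is a geometric chain ring with residue field $L$. Then $j$ induces a field embedding $\sigma_0:F_{\ell-1}\to L$. For every embedding $\sigma:k\to L$ extending $\sigma_0$, there is a ring embedding $A\to C$ that extends $j$ and induces $\sigma$. If $C=A$ and $j$ is the inclusion, then $\sigma_0$ is the inclusion.*

*Proof.* Put $u=j(t)$, so $u^\ell=0\ne u^{\ell-1}$. For $\lambda\in S_i$, the element $j(\lambda t^i)=q(u^i,u^i,j(\lambda t^i))$ is a multiple of $u^i$. Define
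$$j_i:S_i\to C/\operatorname{ann}(u^i)\quad\text{by}\quad j(\lambda t^i)=j_i(\lambda)u^i.$$
This map is additive and unital. It is multiplicative because $j$ preserves $q(t^i,\lambda t^i,\mu t^i)$. On $S_i$, the map $j_{i+1}$ is the reduction of $j_i$.

Let $\sigma_0$ be the map induced by $j_{\ell-1}$ on residue fields. The last assertion of the lemma is then clear. Any ring homomorphism $A\to C$ extending $j$ is injective, since it does not kill $t^{\ell-1}$. It remains to construct one that induces $\sigma$.

*Residue characteristic 0.* Start with $\theta=j_0\tau:F_0\to C$. By (F2), extend $\theta$ successively to each $F_i$ so that it lifts $j_i\tau:F_i\to C/\operatorname{ann}(u^i)$. Then extend it to $k$ so that it lifts $\sigma$. Since $A\cong k[X]/(X^\ell)$ through $\tau$ and $t$, the rule $\sum\tau(a_i)t^i\mapsto\sum\theta(a_i)u^i$ is a ring homomorphism. It extends $j$ by (1).

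*Residue characteristic $p$.* For $a\in F_i$ we have $\tau(a)t^i=r_p(t^i,\tau(a^p)t^i)$. Applying $j$ gives
$$j(\tau(a)t^i)=\tau_C(\sigma a)u^i.\tag{2}$$
Since $p\in S\cap\mathfrak m$, we can write $p=\sum_{1\le i<\ell}\tau(c_i)t^i$ with $c_i\in F_i$. Put
$$R=W(k)[X]\Big/\Big(X^\ell,\ p-\sum_{1\le i<\ell}[c_i]X^i\Big).$$
As $R/XR=k$ and $X^\ell=0$, the ring $R$ has length at most $\ell$. So the surjection $R\to A$ given by (F3) and $X\mapsto t$ is an isomorphism.

By (2), $p=\sum\tau_C(\sigma c_i)u^i$ in $C$. Hence the lift $W(k)\to C$ of $\sigma$, together with $X\mapsto u$, defines a homomorphism $R\to C$. It extends $j$ by (1) and (2). ∎

Now suppose $A$ belongs to an admissible class and $S$ contains no uniformizer. Then $\mathfrak m$ is not generated by an integer, so $\ell\in\{2,3\}$. Also $S\cap\mathfrak m\subseteq\mathfrak m^2$. Thus one of the two cases of the next lemma applies. This is where the bound three enters.

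**Lemma 5.**

*(a) If $S\cap\mathfrak m=0$, then $A$ has a coefficient field $A^0\supseteq S$, and $A\cong A^0[X]/(X^\ell)$.*

*(b) Suppose $\ell=3$ and $0\ne s\in S\cap\mathfrak m\subseteq\mathfrak m^2$. Then there is a geometric chain ring $A^0$ of length 2, with uniformizer $s$, such that $S\subseteq A^0\subseteq A$ and $A\cong A^0[X]/(X^2-s,\,sX)$.*

*In both cases $X$ corresponds to a uniformizer of $A$, and $S$ is a subalgebra of $(A^0)^+$ containing a uniformizer of $A^0$.*

*Proof.* (a) The operation $q(x,1,1)$ shows that $S$ is a field. In characteristic 0, apply (F2). In characteristic $p$, we have $p=0$ in $A$, so $\tau(k)$ is a coefficient field by (F3). For $x\in S$ we have $\tau(\bar x)=r_p(1,x)^p\in S$, so $x-\tau(\bar x)\in S\cap\mathfrak m=0$.

(b) By (a), the image of $S$ in $A/\mathfrak m^2$ lies in a coefficient field. Let $A^0$ be the preimage of that field. It is local, with residue field $k$ and maximal ideal $\mathfrak m^2=sA^0$.

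Since $k$ is algebraically closed and $\mathfrak m^3=0$, we can choose a uniformizer $t$ of $A$ with $t^2=s$. Then $A=A^0+A^0t$, so $X\mapsto t$ gives a surjection $A^0[X]/(X^2-s,sX)\to A$. As $A^0$-modules, the source has length at most 3 and the target has length 3. So the map is an isomorphism.

In both cases the inclusion $A^0\to A$ preserves the operations by Lemma 1. ∎

**Proposition 6.** *Let $\mathcal A$ be admissible.*

1. *If $A\in\mathcal A$, $S\le A^+$ and $b\in A\setminus S$, then two homomorphisms from $A$ to a member of $\mathcal A$ agree on $S$ and differ at $b$.*
2. *If $S$ is a common subalgebra of $A_1^+$ and $A_2^+$, with $A_i\in\mathcal A$, then there are $C\in\mathcal A$ and embeddings $A_i\to C$ that agree on $S$.*

*Proof.* (1) Replace $A$ by $A/\mathfrak m^i$, with $i$ least such that $b\notin S+\mathfrak m^i$. After subtracting an element of $S$, we may assume $b\in\mathfrak m^{\ell-1}\setminus S$. It suffices to find an endomorphism of $A$ that fixes $S$ pointwise and moves $b$.

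If $S$ contains a uniformizer $t$, then $b=\tau(c)t^{\ell-1}$ with $c\notin F_{\ell-1}$. By (F4), some $\sigma\in\operatorname{Aut}(k/F_{\ell-1})$ moves $c$. Lemma 4 gives an endomorphism fixing $S$ and sending $b$ to $\tau(\sigma c)t^{\ell-1}\ne b$. This argument works in any geometric chain ring.

Otherwise, use Lemma 5. In case (a), the endomorphism $X\mapsto0$ fixes $S$ and kills $b$. In case (b), $b\in sA^0$, so the previous paragraph gives an endomorphism of $A^0$ fixing $S$ and moving $b$. It fixes $s$, so it extends to $A$ by $X\mapsto X$.

(2) If $S$ contains a uniformizer of one of the two rings, number that ring first. Otherwise, number them so that their lengths satisfy $\ell_1\le\ell_2$. Let $C\supseteq A_2$ be an ultrapower of $A_2$ whose residue field $L$ has cardinality greater than $|A_1|$. Every embedding into $L$ of a subfield of the residue field $k_1$ of $A_1$ extends to $k_1$. So Lemma 4 finishes the proof if $S$ contains a uniformizer of $A_1$.

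Otherwise, Lemmas 4 and 5 give an embedding $A_1^0\to C$ over $S$. There are two cases.

- If $S$ is reduced, then $A_1=A_1^0[X]/(X^{\ell_1})$ and $2\le\ell_1\le\ell_2\le3$. Send $X$ to a uniformizer of $C$ if $\ell_1=\ell_2$, and to the square of one if $\ell_1<\ell_2$.
- If $S$ is not reduced, both rings fall under case (b). Then $s=u^2$ for a uniformizer $u$ of $A_2$, and $su=0$. Send $X$ to $u$.

In each case the resulting homomorphism does not kill $X^{\ell_1-1}$, so it is injective. ∎

## 4. Proof of Theorem A

Fix an admissible class $\mathcal A$. Put $\mathsf K=\mathbb{ISP}(\mathcal A)$ and $\mathsf M=\mathbb{ISP}(\mathcal A^+)$.

**$\mathsf M$ is a pp expansion.** The lengths in $\mathcal A$ are bounded, since otherwise an ultraproduct would contain a nonunit that is not nilpotent. Let $\Phi$ be the formulas of Lemma 1 for such a bound. Functionality is a quasi-identity, so it passes from $\mathcal A$ to $\mathsf K$.

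The formulas define total functions on products of members of $\mathcal A$. Hence they are extendable, and these products lie in $\mathsf K[\Phi]$. Conversely, a ring embedding of a member of $\mathsf K[\Phi]$ into such a product preserves pp formulas, and hence the operations. So $\mathsf M$ is the pp expansion given by $\Phi$. Uniform definability also shows that $\mathcal A^+$ is closed under ultraproducts.

**$\mathsf M$ is an arithmetical variety.** The variety generated by $\mathcal A^+$ has a majority term and a group reduct, so it is congruence distributive and congruence permutable. By (F5), each of its subdirectly irreducible members is a quotient of a subalgebra of a member of $\mathcal A^+$. By Lemma 2, it embeds in a member of $\mathcal A^+$. So this variety equals $\mathsf M$.

**Lemma 7.** *Let $S\in\mathsf M$, and let $h_i:S\to A_i^+$ be homomorphisms with $A_i\in\mathcal A$, for $i=1,2$. Let $J\neq S$ be a kernel containing $\ker h_1$ and $\ker h_2$. Then there are $C\in\mathcal A$ and homomorphisms $g_i:A_i\to C$ such that $g_1h_1=g_2h_2$ and this map has kernel $J$. If $J=\ker h_1$, we can take $g_1$ injective.*

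*Proof.* By Lemma 2 applied to $h_i(S)$, the algebra $S/J$ embeds in both algebras $(A_i/h_i(J)A_i)^+$. Apply Proposition 6(2). If $J=\ker h_1$, the first of these algebras is $A_1^+$. ∎

**$\mathsf M$ satisfies (SES).** Let $S\le B\le\prod_{i\in I}A_i^+$ with $A_i\in\mathcal A$. Let $b\in B$, and suppose that any two homomorphisms from $B$ to a member of $\mathsf M$ that agree on $S$ also agree at $b$. We prove $b\in S$.

*Claim.* For any two homomorphisms $h_1,h_2$ from $B$ to members of $\mathcal A^+$, possibly different, there is $s\in S$ with $h_1(s)=h_1(b)$ and $h_2(s)=h_2(b)$.

By Proposition 6(1), there are $s_i\in S$ with $h_i(s_i)=h_i(b)$. Put $J_i=S\cap\ker h_i$ and $J=J_1+J_2$. We show that $s_1-s_2\in J$. This is trivial if $J=S$. Otherwise, take $g_1,g_2$ from Lemma 7 and put $f_i=g_ih_i$. These maps agree on $S$, hence at $b$, so
$$f_1(s_1)=f_1(b)=f_2(b)=f_2(s_2)=f_1(s_2).$$
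Thus $s_1-s_2\in S\cap\ker f_1=J$. Write $s_1-s_2=a_1+a_2$ with $a_i\in J_i$. Then $s=s_1-a_1=s_2+a_2$ proves the claim.

Call $E\subseteq I$ *good* if some $s\in S$ agrees with $b$ on $E$. Apply the claim to the maps from $B$ into two ultraproducts of the $A_i^+$. It shows that any two ultrafilters on $I$ contain a common good set. By compactness of $\beta I\times\beta I$, finitely many good sets $E_1,\dots,E_r$ suffice for all pairs. In particular, any two points of $I$ lie in a common $E_j$. So the union of any two atoms of the finite Boolean algebra generated by the $E_j$ is good.

Suppose that unions of $c\ge2$ atoms are good, and take $c+1$ atoms. Omit each of three of them in turn, and choose witnesses $s_1,s_2,s_3\in S$ for the resulting unions. At each point of the whole union, at least two witnesses agree with $b$. So $\operatorname{maj}(s_1,s_2,s_3)$ shows that the whole union is good. By induction $I$ is good, that is, $b\in S$.

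**$\mathsf M$ has amalgamation.** Let $S\le B_1,B_2\in\mathsf M$ and $0\ne b\in B_1$. Choose $h_1:B_1\to A_1^+\in\mathcal A^+$ with $h_1(b)\ne0$. By Lemma 2, $h_1(S)$ is subdirectly irreducible. Embed $B_2$ in a product of members of $\mathcal A^+$ and apply (F5) to $S$. This gives $h_2:B_2\to A_2^+\in\mathcal A^+$ with $S\cap\ker h_2\subseteq S\cap\ker h_1$.

Lemma 7, with $J=S\cap\ker h_1$, now gives homomorphisms from $B_1$ and $B_2$ to a common $C^+$ that agree on $S$ and do not kill $b$. Do this for every nonzero element of $B_1$ and, symmetrically, of $B_2$. The product of the resulting algebras is an amalgam. ∎

## 5. Proof of Theorem B

Let $\mathsf K$ contain $\mathbb C$ and have a Beth companion $\mathsf M$, given by $\Phi$. Put $\mathsf T=\mathsf K[\Phi]$. In the simple case, choose $\Phi$ with $\mathsf M=\mathsf T$. Every field of characteristic 0 embeds in an ultrapower of $\mathbb C$, so it lies in $\mathsf K$.

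We identify members of $\mathsf T$ with their underlying rings. The preservation properties of pp formulas give three facts, which we use freely:

- $\mathsf T$ is closed under products and ultraproducts.
- A ring in $\mathsf K$ that is a quotient of a member of $\mathsf T$ lies in $\mathsf T$.
- Ring homomorphisms between members of $\mathsf T$ preserve all terms of $\mathsf M$.

**Lemma 8.** *There are terms $\iota(x)$ and $g(v,w)$ such that $\mathsf M$ satisfies*
$$(x^2y=x\wedge xy^2=y)\to\iota(x)=y,\qquad g(v,0)=g(0,v)=0,\qquad g(v,v)=v.$$

*Proof.* We use the interpolation principle of [2], whose proof is short. Let $\exists\vec u\,\psi(\vec x,y,\vec u)$ be a pp formula that is functional on all rings. Consider the algebra of $\mathsf M$ presented by generators $\vec x,y,\vec u$ and relations $\psi$. Homomorphisms out of it that agree on $\vec x$ agree on $y$. By (SES), $y=f(\vec x)$ there, for some term $f$. Hence $\psi$ implies $y=f(\vec x)$ throughout $\mathsf M$.

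The formula $x^2y=x\wedge xy^2=y$ is functional. Indeed, two solutions satisfy $xy=x^2yy'=xy'$, and then $y=xyy'=y'$. This gives $\iota$.

For $g$, use the formula $\varphi(v,w,z)$ given by
$$\exists a,b,c\,\big(a+b+c=1\ \wedge\ av=az=0\ \wedge\ bw=bz=0\ \wedge\ cv=cw=cz\big).$$
Take two solutions $(a,b,c,z)$ and $(a',b',c',z')$. We have $cc'z=cc'v=cc'z'$. Each of the other eight products in $(a+b+c)(a'+b'+c')=1$ kills both $z$ and $z'$. So $z=z'$, and $\varphi$ is functional. Finally, $\varphi(0,v,0)$, $\varphi(v,0,0)$ and $\varphi(v,v,v)$ hold, with $a=1$, $b=1$ and $c=1$ respectively. ∎

**Lemma 9.** *There are integers $d_0,N\ge1$ such that, for all $B\in\mathsf T$ and $x\in B$, the ideal $(d_0x)^NB$ is generated by an idempotent.*

*Proof.* Put $c(x)=x(1-x\iota(x))$. Let $P$ be a prime of $B$ with $B/P$ of characteristic 0. The fraction field of $B/P$ embeds in a member of $\mathsf T$, and the image of $x$ has a weak inverse in that field. By Lemma 8, $c(x)\in P$. So $c(x)$ is nilpotent in $B\otimes\mathbb Q$, and $r!\,c(x)^r=0$ for some $r\geq1$.

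A single $r$ works for all $B$ and $x$. Otherwise, choose a counterexample for each $r$; their product would admit no $r$ at all.

Put $d_0=r!$, $N=r+1$ and $y=d_0x$. Then $y^N(1-y\iota(y))^r=x\,d_0\,c(y)^r=0$. The ideals generated by $y^N$ and $(1-y\iota(y))^r$ are comaximal and have product zero. So each is generated by an idempotent. ∎

Let $\mathcal L$ be the class of local rings $(A,\mathfrak m)$ such that

- $x^N=0$ for all $x\in\mathfrak m$, and
- $B\times A\in\mathsf T$ for some ring $B$.

The factor $B$ is needed because $\mathsf K$ need not be closed under direct factors. The class $\mathcal L$ is closed under ultraproducts. Let $\mathcal L_0$ consist of its members of residue characteristic 0.

If $B\times A\in\mathsf T$, then $B\times A^r\in\mathsf T$ for all $r\ge1$, since this ring is both a subring and a quotient of $(B\times A)^r$.

**Lemma 10.** *Let $x\in B\in\mathsf T$, and let $d$ be a multiple of $d_0$ with $d^jx\ne0$ for all $j\geq0$. Then there is a ring homomorphism $B\to A\in\mathcal L$ that does not kill $x$, with $d$ invertible in $A$.*

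*Proof.* Choose a prime $P\supseteq\operatorname{ann}(x)$ with $d\notin P$. Let $I$ be the directed union of the ideals $eB$, for idempotents $e\in P$, and put $A=B/I$. If $x\in eB$ for such an $e$, then $1-e\in\operatorname{ann}(x)\subseteq P$, which is impossible. So $x\notin I$.

For $z\in B$, let $e$ be the idempotent generating $(d_0z)^NB$. If $z\notin P$, then $1-e\in I$, so $d_0z$ is a unit in $A$. In particular, $d_0$ and $d$ are units. If $z\in P$, then $e\in I$, so $z^N=0$ in $A$. Thus $A$ is local and satisfies the first condition defining $\mathcal L$.

For any idempotent $e$, the map $(y,z+eB)\mapsto(y,\,ey+(1-e)z)$ embeds $B\times B/eB$ in $B\times B$. Quasivarieties are closed under directed colimits, so $B\times A\in\mathsf K$. As a quotient of $B\times B$, it lies in $\mathsf T$. ∎

**Proposition 11.** *Every $A\in\mathcal L_0$ is isomorphic to $k[t]/(t^\ell)$ for a field $k$ and some $\ell\le3$. If $\mathsf M=\mathsf T$, then $\ell=1$.*

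*Proof.* For each $A$ considered below, fix $B$ with $B\times A\in\mathsf T$.

*Step 1: $A$ is a chain ring.* The polarization identity
$$N!\,x_1\cdots x_N=\sum_{E\subseteq\{1,\dots,N\}}(-1)^{N-|E|}\Big(\sum_{i\in E}x_i\Big)^N$$
shows that $\mathfrak m^N=0$. By (F2), $A=k\oplus\mathfrak m$ for a coefficient field $k$.

Suppose $v,w\in\mathfrak m$ are linearly independent modulo $\mathfrak m^2$. Choose $0\ne s\in\mathfrak m$ with $s\mathfrak m=0$. For each $k$-linear map $\lambda:A\to k$ vanishing on $k+\mathfrak m^2$, the map
$$h_\lambda(b,a)=(b,\ \bar a+\lambda(a)s)$$
is a ring endomorphism of $B\times A$. Choose such maps $\lambda,\mu$ taking the values $(1,0)$ and $(0,1)$ on $(v,w)$. Write $g((0,v),(0,w))=(b,z)$.

Applying $h_\lambda$ and $h_\mu$ and using Lemma 8 gives $b=0$ and $\bar z=\lambda(z)=\mu(z)=0$. So $h_{\lambda+\mu}(b,z)=0$. But
$$h_{\lambda+\mu}(b,z)=g((0,s),(0,s))=(0,s)\ne0.$$
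Therefore $\dim_k\mathfrak m/\mathfrak m^2\le1$, and $A\cong k[t]/(t^\ell)$ with $\ell\le N$.

*Step 2: the length is at most 3.* Choose $A=k[t]/(t^n)\in\mathcal L_0$ with $n$ maximal, and suppose $n\ge4$. Let $S$ be the image of the ring homomorphism
$$B\times A\to B\times A^2,\qquad(b,a(t))\mapsto\big(b,\ a(t^{n-1}),\ a(t^{n-2})\big).$$
It is a subalgebra. Since $2(n-2)\ge n$, it consists of the triples $(b,\alpha+\beta t^{n-1},\alpha+\beta t^{n-2})$ with $\alpha,\beta\in k$. Hence
$$s=(0,t^{n-1},t^{n-2})\in S,\qquad y=(0,t^{n-1},0)\notin S.$$
By (SES), there are $f,f':B\times A^2\to C\in\mathsf T$ that agree on $S$, with $x=f(y)-f'(y)\ne0$. For each integer $a\ge1$, the element $z=(0,1/a,1/a)$ lies in $S$, and $f(z)\,ax=x$. So $x$ is not torsion. By Lemma 10, we may instead assume that $f,f'$ are ring homomorphisms into some $C\in\mathcal L$, still agreeing on $S$ and differing at $y$.

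As $C$ is local, each of $f,f'$ factors through one of the three projections. By symmetry, assume $f(y)\ne0$. Then $f$ factors through the second projection, say via $\phi:A\to C$. So $C\in\mathcal L_0$, and $C$ is a chain ring of length at most $n$.

Now $f'(s)=f(s)=f(y)$ is neither $0$ nor $f'(y)$. So $f'$ factors through the third projection, say via $\psi:A\to C$. Thus
$$\phi(t)^{n-1}=\psi(t)^{n-2}\ne0.$$
Let $i,j\ge1$ be the orders of $\phi(t)$ and $\psi(t)$ with respect to the maximal ideal of $C$. Then $i(n-1)=j(n-2)\le n-1$. So $i=1$ and $n-2$ divides $n-1$. This is impossible for $n\ge4$.

*Step 3: the simple case.* Suppose $\mathsf M=\mathsf T$ and $A=k[t]/(t^\ell)\in\mathcal L_0$ with $\ell\ge2$. Put
$$D=\{(b,a_1,a_2,a_3)\in B\times A^3:\bar a_1=\bar a_2=\bar a_3\}.$$
This is the set on which three homomorphisms into a member of $\mathsf T$ containing $k$ agree. So $D$ is a subalgebra, and $D\in\mathsf M=\mathsf T$. Define $h:D\to B\times A$ by
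$$h(b,a_1,a_2,a_3)=\big(b,\ a_1+t^{\ell-2}(a_2-a_3)\big).$$
It is a ring homomorphism. Multiplicativity follows from $t^{\ell-2}\mathfrak m^2=0$ and the identity $a_2a_2'-a_3a_3'=a_2(a_2'-a_3')+a_3'(a_2-a_3)$.

Take $v=(0,0,t,0)$ and $w=(0,0,0,-t)$. Each of the three projections $D\to B\times A$ kills $v$ or $w$, so $g(v,w)=0$. But $h(v)=h(w)=(0,t^{\ell-1})$, so $h(g(v,w))=(0,t^{\ell-1})\ne0$, a contradiction. ∎

**End of the proof.** Put $c=1$ in the simple case and $c=3$ otherwise. Being a chain ring of length at most $c$ is a first-order property. There is an $r$ such that every member of $\mathcal L$ in which $r!$ is invertible has this property. Otherwise, a nonprincipal ultraproduct of counterexamples would lie in $\mathcal L_0$ and contradict Proposition 11.

Put $d=d_0\,r!$. Let $R\in\mathsf K$ have no $d$-torsion, and embed it in a member of $\mathsf T$. By Lemma 10, each nonzero element of $R$ survives in a chain ring of length at most $c$. So $R\in\mathsf R_c$. ∎

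**Remark.** The integer $d$ cannot be omitted from part (1). Fix a prime $p$ and $r\geq4$. Add to $\mathcal A_3$ all geometric chain rings of length at most $r$ with maximal ideal $(p)$. The resulting class is admissible. So Theorem A gives a quasivariety with a Beth companion that contains both $\mathsf R_3$ and $\mathbb Z/p^r\notin\mathsf R_3$. We do not know whether $d$ is needed in part (2) when $\mathsf K$ contains all fields.

## 6. Proof of Corollary C

(1) Existence for $n\le3$ is Theorem A, and simplicity for $n=1$ is [1, Thm. 6.1]. For $n\ge2$, the class $\mathsf R_n$ contains the nonreduced ring $\mathbb C[t]/(t^2)$. For $n\ge4$, it contains $\mathbb C[t]/(t^4)$, which violates the quasi-identity $x^4=0\to x^3=0$ of $\mathsf R_3$. Apply Theorem B.

(2) Let $\ell\le n\le3$, and let $k$ be a field of characteristic 0. Then $k[t]/(t^\ell)$ embeds in $k[t]/(t^n)$, using $t\mapsto t^2$ when $(\ell,n)=(2,3)$. The latter ring embeds in an ultrapower of $\mathbb C[t]/(t^n)$. So $\mathsf J_n$ is generated by the members of $\mathcal A_n$ of residue characteristic 0. These form an admissible class, so $\mathsf J_n$ has a Beth companion.

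If $R\subseteq\prod k_i[t]/(t^{\ell_i})$, then $R\otimes\mathbb C$ embeds in $\prod(k_i\otimes_{\mathbb Q}\mathbb C)[t]/(t^{\ell_i})$. Each $k_i\otimes_{\mathbb Q}\mathbb C$ is reduced, so it embeds in a product of fields of characteristic 0. Hence $\mathsf J_n$ is closed under $R\mapsto R\otimes\mathbb C$.

Conversely, let $\mathsf K\ni\mathbb C$ consist of torsion-free rings and have a Beth companion. Take $0\ne x\in R\in\mathsf K$. Apply Lemma 10 with $d=d_0r!$ for every $r$, and take a nonprincipal ultraproduct. This shows that $x$ survives in a member of $\mathcal L_0$. Hence $\mathsf K\subseteq\mathsf J_n\subseteq\mathsf J_3$, where $n\le3$ is the largest length in $\mathcal L_0$.

Some ring $B\times k[t]/(t^n)$ with $\operatorname{char}k=0$ lies in $\mathsf K$, and its element $(0,t)$ generates a copy of $\mathbb Z[t]/(t^n)$. If $\mathsf K$ is closed under tensoring with $\mathbb C$, it follows that $\mathsf K=\mathsf J_n$.

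(3) Suppose $\mathsf D$ is such a subcategory of $\mathsf R_n$, with $n\in\{2,3\}$, and write $R\hookrightarrow LR$ for its reflection maps.

First, $\mathcal A_n\subseteq\mathsf D$. Take $A\in\mathcal A_n$ and embed $LA$ in a product of members of $\mathcal A_n$. By Lemma 1, the image of $A$ is a subalgebra of that product. If $A\ne LA$, Theorem A gives two distinct ring homomorphisms $LA\to C\hookrightarrow LC$ that agree on $A$. This contradicts the universal property of $LA$.

Write $\mathbb C[\varepsilon]=\mathbb C[t]/(t^2)$. Since $\mathsf D$ is closed under limits, it contains $\mathbb C[\varepsilon]^3$ and
$$E=\mathbb C[\varepsilon]\times_{\mathbb C}\mathbb C[\varepsilon]\cong\mathbb C[v,w]/(v,w)^2.$$
Embed $E$ in $\mathbb C[\varepsilon]^3$ by $v\mapsto(\varepsilon,0,\varepsilon)$ and $w\mapsto(0,\varepsilon,\varepsilon)$. By hypothesis, $E$ is the equalizer of two ring homomorphisms into a member of $\mathsf R_n$. We may enlarge their target to a product of members of $\mathcal A_n$. They then preserve $q$, so $E$ is closed under $q$. But $q(v,v,w)=(0,0,\varepsilon)\notin E$, a contradiction. ∎

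## References

1. L. Carai, M. Kurtzhals, T. Moraschini, *A completion of reduced commutative rings*, arXiv:2605.12661.
2. L. Carai, M. Kurtzhals, T. Moraschini, *The theory of implicit operations*, arXiv:2512.14326v2.
3. I. Di Liberti, L. Reggio, *Beth companions of finitary essentially algebraic theories*, arXiv:2609.03601.
4. J. Denef, L. van den Dries, *p-adic and real subanalytic sets*, Ann. of Math. 128 (1988).
5. K. A. Baker, A. F. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975).
6. D. Vaggione, *Infinitary Baker–Pixley theorem*, Algebra Universalis 79 (2018).
7. M. Campercholi, *Dominions and primitive positive functions*, J. Symb. Log. 83 (2018).
8. R. S. Pierce, *Modules over commutative regular rings*, Mem. Amer. Math. Soc. 70 (1967).
9. A. Grothendieck, *Éléments de géométrie algébrique III, première partie*, Publ. Math. IHÉS 11 (1961).
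10. H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
11. J.-P. Serre, *Local Fields*, Springer, 1979.
12. B. Jónsson, *Algebras whose congruence lattices are distributive*, Math. Scand. 21 (1967).
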